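# The strict Positivstellensatz for the quantum complex plane by repeated squaring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short constructive proof of the strict Positivstellensatz of Cimprič, Savchuk and Schmüdgen for the $*$-algebra with relation $xx^*=qx^*x$. It uses one weighted shift and two algebraic identities, and needs no separation theorem, GNS construction or classification of representations. It also gives an explicit denominator and extends the theorem from degrees divisible by four to all even degrees. Two further sections, not needed for the main proof, give short proofs of the same authors' Haviland theorem and of their example of a positive element that is not a sum of squares.

## 1. The theorem and previous work

Fix $q>0$. Let $\mathcal A$ be the unital complex $*$-algebra generated by $x$ with the relation $xx^*=qx^*x$, and put $t=x^*x$. Let $\mathcal N$ consist of $1$ and all finite products of the elements $1+q^kt$, $k\in\mathbb Z$. For a $*$-algebra $\mathcal B$, write $\Sigma\mathcal B^2$ for the cone of finite sums $\sum a_i^*a_i$ with $a_i\in\mathcal B$.

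A densely defined operator $X$ is *$q$-normal* [O] if $D(X)=D(X^*)$ and $\|X^*\varphi\|=q^{1/2}\|X\varphi\|$ on this domain. Put $D^\infty(X)=\bigcap_n D(X^n)$.

If $f\in\mathcal A$ has degree $2d$, write its top-degree part as
$$\sum_{k=0}^{d}\alpha_k\,t^{d-k}x^{2k}+\sum_{k=1}^{d}\alpha_{-k}\,x^{*2k}t^{d-k}.$$
The *symbol* of $f$ is
$$\sigma_f(\omega)=\alpha_0+\sum_{k=1}^d|\omega|^{-2k(d-k)}\bigl(\alpha_k\omega^k+\alpha_{-k}\bar\omega^k\bigr).$$
This is the definition in [CSS], with the sums reindexed. Our main subject is the concluding theorem of that paper.

**Theorem 1** ([CSS, Theorem 6]). *Let $f=f^*\in\mathcal A$ have degree $4m$, $m\ge1$. Suppose that*

*(i) for every $q$-normal $X$ there is $\varepsilon_X>0$ such that $\langle f(X,X^*)\varphi,\varphi\rangle\ge\varepsilon_X\|\varphi\|^2$ for all $\varphi\in D^\infty(X)$;*

*(ii) $\sigma_f(\omega)>0$ whenever $|\omega|=q^{1/2}$.*

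*Then $bfb\in\Sigma\mathcal A^2$ for some $b\in\mathcal N$.*

**The known proof.** The only earlier proof I know is the one in [CSS]. It follows Schmüdgen's method for the Weyl algebra [S1], of which [S2] gives an abstract version. Its steps are:

1. Construct an algebraically bounded auxiliary algebra, with three infinite families of generators and eleven lines of relations.
2. Use Eidelheit separation and the GNS construction to reduce to positivity in every representation of that algebra.
3. Split an arbitrary representation into three types, reconstruct a $q$-normal operator from one of them, and check positivity in each type.

**What is new.** The proof in Section 2 removes all three steps. A high power of a hermitian band matrix of norm less than $1$ has only linearly many diagonals, each exponentially small. This allows us to write down the sum of squares directly. We use only the spectral theorem for one unitary operator and the factorization of real polynomials in one variable. No result of [CSS] is used.

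The proof also gives more than Theorem 1. It needs hypothesis (i) for just one explicit operator, it works in every even degree, and it produces an explicit $b$ (Section 3).

**Credit for ideas.** Comparing norms by taking high powers goes back to Hulanicki's work on groups of polynomial growth [H]. Identity (7) below adapts the standard $\ell^1$ argument showing that $1$ is an order unit for sums of squares in a group algebra; see, for example, [NT]. Shift models of $q$-normal operators are standard [O, CSS, CW]. Inverting $\mathcal N$ and clearing denominators at the end is as in [S1, CSS].

## 2. Proof of Theorem 1

### Band operators

Let $\Gamma=\{rq^k:r\in\mathbb Q_{>0},\,k\in\mathbb Z\}$. Let $D$ be the linear span of the standard basis $(e_{\lambda,n})$ of $\ell^2(\Gamma\times\mathbb Z)$. For functions $g:\Gamma\to\mathbb C$, define
$$g(t)e_{\lambda,n}=g(\lambda)e_{\lambda,n},\qquad ue_{\lambda,n}=e_{\lambda/q,\,n+1}.$$
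Then $u$ is unitary and
$$u\,g(t)=g(qt)\,u.\tag{1}$$
The finite sums $a=\sum_k u^kg_k(t)$ therefore form a $*$-algebra of operators on $D$. We call $a_k=u^kg_k(t)$ the $k$-th *component* of $a$. The values of $g_k$ are matrix entries of $a$, so the components are uniquely determined and
$$\|a_k\|=\sup|g_k|\le\|a\|.\tag{2}$$
Inequalities between these operators mean inequalities of quadratic forms on $D$.

The operator $x=ut^{1/2}$ satisfies $x^*x=t$ and $xx^*=qt$. By (1), $x^{*i}x^j$ is a positive multiple of $u^{j-i}t^{(i+j)/2}$. These operators are linearly independent, so we may identify $\mathcal A$ with their span. The closure of $x$ is $q$-normal, since its adjoint is $t^{1/2}u^*=q^{1/2}u^*t^{1/2}$, with $t^{1/2}$ taken on its maximal domain.

### Fractions

Put $\mathcal R=\{ab^{-1}:a\in\mathcal A,\ b\in\mathcal N\}$. Finitely many such fractions have a common denominator, and
$$b(t)^{-1}x=x\,b(t/q)^{-1},\qquad b(t)^{-1}x^*=x^*\,b(qt)^{-1}.$$
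Hence $\mathcal R$ is a $*$-algebra. Like $\mathcal A$, it contains the components of each of its elements. Taking a common denominator shows that
$$f\in\Sigma\mathcal R^2\quad\Longrightarrow\quad bfb\in\Sigma\mathcal A^2\ \text{ for some }b\in\mathcal N.\tag{3}$$

A polynomial that is nonnegative on $[0,\infty)$ is a product of a nonnegative constant and factors $(t-\alpha)^2+\beta^2$ and $t+\alpha^2$, with $\alpha,\beta$ real. It thus has the form $\sum p_i(t)^2+t\sum r_j(t)^2$ with real polynomials $p_i,r_j$. It lies in $\Sigma\mathcal A^2$, because $t\,r_j(t)^2=(xr_j(t))^*(xr_j(t))$.

Every function of $t$ in $\mathcal R$ has the form $p/b=b^{-1}(pb)b^{-1}$, with $p$ a polynomial and $b\in\mathcal N$. Since $\Gamma$ is dense in $[0,\infty)$, we obtain
$$g(t)\in\mathcal R,\ \ g\ge0\quad\Longrightarrow\quad g(t)\in\Sigma\mathcal R^2.\tag{4}$$

### Two lemmas

**Lemma 2.** *Let $f=f^*\in\mathcal A$ have degree $2d\ge2$ and satisfy (i) and (ii). Then there are $0<\delta\le M$ such that*
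$$\delta(1+t)^d\le f\le M(1+t)^d.\tag{5}$$

*Proof.* By (1), the homogeneous part of $f$ of degree $j$ equals $t^{j/4}p_j(u)t^{j/4}$ for a Laurent polynomial $p_j$. This part is hermitian, so $p_j$ is real on the unit circle. Taking minima and maxima over that circle gives
$$\sum_{j=0}^{2d}(\min p_j)\,t^{j/2}\ \le\ f\ \le\ \sum_{j=0}^{2d}(\max p_j)\,t^{j/2}.$$
Again by (1),
$$t^{d-k}x^{2k}=q^{k^2+k/2}\,t^du^{2k}=q^{-k(d-k)}\,t^{d/2}(q^{1/2}u^2)^k\,t^{d/2}.$$
This formula and its adjoint show that $p_{2d}(\zeta)=\sigma_f(q^{1/2}\zeta^2)$ for $|\zeta|=1$. So $\min p_{2d}>0$ by (ii). Comparing scalar functions of $t$, we find $\eta,K,M>0$ with
$$\eta(1+t)^d-K\le f\le M(1+t)^d.$$
By (i), applied to the closure of $x$, we have $f\ge\varepsilon$ for some $\varepsilon>0$. Hence $\eta(1+t)^d\le f+K\le(1+K/\varepsilon)f$. ∎

**Lemma 3.** *If $a=a^*\in\mathcal R$ and $\|a\|<1$, then $1-a\in\Sigma\mathcal R^2$.*

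*Proof.* Choose $\ell$ with $a_k=0$ for $|k|>\ell$. Choose $N=2^n$ so large that $L\|a\|^N\le1$, where $L=2\ell N+1$. Iterating the identity $1-a=\frac12(1-a)^2+\frac12(1-a^2)$ gives
$$1-a=\sum_{j=0}^{n-1}2^{-j-1}\bigl(1-a^{2^j}\bigr)^2+2^{-n}\bigl(1-a^N\bigr).\tag{6}$$
The components of $a^N$ vanish for $|k|>\ell N$. So $a^N$ is the average of the $L$ elements $y_k=L\,(a^N)_k\in\mathcal R$, $|k|\le\ell N$. Being hermitian, it is also the average of the $y_k^*$. Therefore
$$1-a^N=\frac1{2L}\sum_{|k|\le\ell N}\Bigl[(1-y_k)^*(1-y_k)+(1-y_k^*y_k)\Bigr].\tag{7}$$
Each $y_k$ has the form $u^kg(t)$, and $\|y_k\|\le L\|a\|^N\le1$ by (2). Thus $1-y_k^*y_k=1-|g|^2(t)$ is a nonnegative function of $t$, and it lies in $\Sigma\mathcal R^2$ by (4). Now (6) and (7) prove the lemma. ∎

### Conclusion

Apply Lemma 2 with $d=2m$. Put $\rho=(1+t)^{-m}\in\mathcal R$ and
$$a=1-M^{-1}\rho f\rho.\tag{8}$$
By (5), $0\le a\le1-\delta/M$, so $\|a\|<1$. Lemma 3 gives $\rho f\rho\in\Sigma\mathcal R^2$, and hence $f\in\Sigma\mathcal R^2$. By (3), Theorem 1 follows. ∎

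## 3. Two strengthenings

**Theorem 4.**

*(a) Theorem 1 holds for every even degree $2d\ge2$.*

*(b) In Theorem 1, let $\delta,M$ be as in (5), and let $N$ be a power of two with $(8mN+1)(1-\delta/M)^N\le1$. Then one can take*
$$b=\prod_{|k|\le4mN}(1+q^kt)^{2mN}.$$

*Proof.* (a) Put $w=(1+t)^d$ and $\rho=w^{-1/2}$, and define
$$\mathcal S=\rho\,\mathcal R\,\rho,\qquad C=\rho\,(\Sigma\mathcal R^2)\,\rho.$$
Since $w^{\pm1}\in\mathcal R$, the space $\mathcal S$ is a unital $*$-algebra. It contains the components of its elements. By (4), the convex cone $C$ contains

- every hermitian square $(\rho r\rho)^*(\rho r\rho)=\rho\,(r^*w^{-1}r)\,\rho$ in $\mathcal S$;
- every nonnegative function $g(t)=\rho\,(wg(t))\,\rho$ in $\mathcal S$.

These are the only properties of $\mathcal R$ and $\Sigma\mathcal R^2$ used in Lemma 3. That lemma therefore holds for $\mathcal S$ and $C$. Applied to the element (8), it gives $\rho f\rho\in C$, that is, $f\in\Sigma\mathcal R^2$. Now use (3).

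(b) Use (6) and (7) for the element (8), with $\ell=4m$. For $j\le N$, the power $a^j$ is a linear combination of words having at most $4mN$ letters $x,x^*$ and at most $2mN$ letters $(1+t)^{-1}$. Moving the latter to the right shows that $a^jb\in\mathcal A$. Taking components gives $y_kb\in\mathcal A$.

Thus $b(1-y_k^*y_k)b$ is a polynomial in $t$ that is nonnegative on $[0,\infty)$, so it lies in $\Sigma\mathcal A^2$. By (6) and (7), $b\rho f\rho b\in\Sigma\mathcal A^2$. Multiply on both sides by $(1+t)^m$. ∎

## 4. The Haviland theorem

Let $\mathcal A_+$ be the set of hermitian $f\in\mathcal A$ such that $f(X,X^*)\ge0$ on $D^\infty(X)$ for every $q$-normal $X$.

This section and the next use a standard observation (cf. [O]). A $q$-normal $X$ is closed, because its graph norm is equivalent to that of $X^*$. The closed forms $\|X^*\varphi\|^2$ and $q\|X\varphi\|^2$ coincide, so $XX^*=qX^*X$ and $\ker X=\ker X^*$. Polar decomposition therefore gives
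$$X=0\oplus UT^{1/2},\qquad U\text{ unitary},\quad T=T^*\ge0,\quad UTU^*=qT.\tag{9}$$
Consequently $U,T$ satisfy (1) for Borel functions $g$. Also $D^\infty(X)=\ker X\oplus D^\infty(T)$, and $D^\infty(T)$ is invariant under $U^{\pm1}$ and under polynomially bounded Borel functions of $T$.

**Theorem 5** ([CSS, Theorem 3]). *A linear functional $F$ on $\mathcal A$ has the form $F(a)=\langle a(X,X^*)\xi,\xi\rangle$, with $X$ $q$-normal and $\xi\in D^\infty(X)$, if and only if $F\ge0$ on $\mathcal A_+$.*

The proof in [CSS] constructs a spectral measure and then uses cutoff estimates. We instead extend $F$ to $\mathcal R$, following the commutative localization method of [PV, M].

We use M. Riesz's extension theorem: if $C$ is a convex cone in a real vector space $E$, and $E_0$ is a subspace with $E=E_0+C$, then a linear functional on $E_0$ that is nonnegative on $E_0\cap C$ extends to one on $E$ that is nonnegative on $C$.

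*Proof.* Necessity is clear. Suppose $F\ge0$ on $\mathcal A_+$. Then $F$ is real on hermitian elements, since $4a=(a+1)^2-(a-1)^2$.

Each $b\in\mathcal N$ maps $D^\infty(X)$ onto itself for every $q$-normal $X$. So (3) gives $\mathcal A\cap\Sigma\mathcal R^2\subset\mathcal A_+$.

For $r=r^*\in\mathcal R$, summing over its nonzero components gives
$$2r+g(t)=\sum_k(1+r_k)^*(1+r_k),\qquad\text{where } g(t)=\sum_k(1+r_k^*r_k)\ge0.$$
Write $g=p/b$. Since $b\ge1$, we have $p-g\ge0$, and so $2r+p(t)\in\Sigma\mathcal R^2$ by (4).

Riesz's theorem thus applies to the hermitian parts of $\mathcal A\subset\mathcal R$ and the cone $\Sigma\mathcal R^2$. After complexification, $F$ extends to a positive functional on $\mathcal R$. Let $\pi$ be its GNS representation, with domain $D_\pi$ and cyclic vector $\xi$.

Let $X$ and $Y$ be the closures of $\pi(x)$ and $\pi(x^*)$. The defining relation gives $D(X)=D(Y)$ and $\|Y\varphi\|=q^{1/2}\|X\varphi\|$. Also $Y\subset X^*$. If $(\psi,X^*\psi)$ is orthogonal to the graph of $Y$, then for all $\varphi\in D_\pi$,
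$$0=\langle\psi,\varphi\rangle+\langle X^*\psi,\pi(x^*)\varphi\rangle=\langle\psi,\pi(1+qt)\varphi\rangle.$$
Since $1+qt$ is invertible in $\mathcal R$, this forces $\psi=0$. So $Y=X^*$, and $X$ is $q$-normal. Finally, $\xi\in D_\pi\subset D^\infty(X)$ and $F(a)=\langle\pi(a)\xi,\xi\rangle=\langle a(X,X^*)\xi,\xi\rangle$. ∎

## 5. A positive element that is not a sum of squares

**Theorem 6** ([CSS, Theorem 2]). *Let $q\ne1$. Put $s=x+x^*$, $L_c=s^4-2s^2+c$ for real $c$, and $c_0=q(1+q)^2/(1+q^2)^2$.*

*(a) $L_c\in\Sigma\mathcal A^2$ if and only if $c\ge c_0$.*

*(b) $L_{c_0-\varepsilon}\in\mathcal A_+$ for some $\varepsilon>0$.*

The two squares and the dual functional below are, up to normalization, those of [CSS]. Band notation makes them quick to verify. In (b), a few identities replace the reduction to a model operator and the spectral analysis of approximate null sequences in [CSS].

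*Proof.* Put $v=u^2$ and
$$\alpha=q^{1/2}+q^{3/2},\qquad\beta=1+q^2,\qquad\gamma=q(1+q)/\beta.$$
Note that $\beta-\alpha=(1-q^{1/2})(1-q^{3/2})>0$. By (1), we have $vt=q^2tv$, $x^2=q^{-1/2}vt$ and $x^{*2}=q^{3/2}v^{-1}t$. Hence
$$s^2=q^{-1/2}v\,(1+q^{1/2}v^{-1})(1+q^{3/2}v^{-1})\,t.$$
With $Q=(1+q^{1/2}v^{-1})(1+q^{3/2}v)$, this gives $qs^4=tQ^*Qt=tQQ^*t$. Define
$$\begin{aligned}g_1&=Qt-\gamma=q^2x^2+\beta t+q^{-1}x^{*2}-\gamma,\\ g_2&=Q^*t-\gamma=qx^2+\beta t+x^{*2}-\gamma.\end{aligned}$$
The number $\theta=q/(1+q)^2\in(0,1)$ satisfies $\theta(q^2+q^{-1})+(1-\theta)(q+1)=2\beta/(1+q)$. Therefore
$$\theta\,g_1^*g_1+(1-\theta)\,g_2^*g_2=qs^4-\frac{2\beta\gamma}{1+q}\,s^2+\gamma^2=qL_{c_0}.\tag{10}$$
This proves sufficiency in (a). For the rest of the proof, put
$$h_1=(v-v^{-1})t,\qquad h_2=(\alpha v+\beta)t-\gamma.$$
Then $g_1=h_2-q^{1/2}h_1$ and $g_2=h_2-q^{3/2}h_1$. Since $q\neq1$, the pairs $g_1,g_2$ and $h_1,h_2$ have the same span.

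*Necessity in (a).* Let $\tau=\gamma^2/(\beta^2-\alpha^2)>0$. Define a hermitian linear functional $\Lambda$ on the elements of degree at most $4$ as follows. It vanishes on monomials of odd degree, and
$$\Lambda(1)=1,\quad\Lambda(t)=\gamma/\beta,\quad\Lambda(v^{\pm1}t)=0,\quad
\Lambda(tv^kt)=\begin{cases}\tau,&k=0,\pm2,\\-\alpha\tau/\beta,&k=\pm1.\end{cases}$$
We claim that $\Lambda(ah_j)=0$ whenever $\deg a\le2$. By parity it suffices to check $a=1,\,t,\,tv^{\pm1}$. For $h_1$ this is immediate. For $h_2$ the respective values are
$$\gamma-\gamma,\qquad\bigl((\beta^2-\alpha^2)\tau-\gamma^2\bigr)/\beta,\qquad\alpha\tau-\alpha\tau,$$
and all are zero.

The elements $h_1,h_2,1,x,x^*,vt$ form a basis in degree at most $2$. In this basis the form $\Lambda(a^*a')$ has matrix
$$\operatorname{diag}(0,\,0,\,1,\,\gamma/\beta,\,q\gamma/\beta,\,\tau)\ge0.$$

Suppose $L_c=\sum a_i^*a_i$, and let $n=\max\deg a_i$. Write the degree-$n$ part of $a_i$ as $p_i(u)t^{n/2}$. The degree-$2n$ part of the sum is $t^{n/2}\sum_i p_i(u)^*p_i(u)\,t^{n/2}\ne0$, so $n\le2$. Thus $\Lambda(L_c)\ge0$. By (10), $\Lambda(L_{c_0})=0$. Hence $c-c_0=\Lambda(L_c)\ge0$.

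*Proof of (b).* On $\ker X$, the element $L_{c_0}$ acts as the scalar $c_0>0$. By (9), it remains to consider $X=UT^{1/2}$. We now write $v=U^2$, $t=T$ and $z=(1+t)^{-1}$.

Call an operator $r$ *controlled* if
$$\|r\varphi\|\le K\bigl(\|h_1\varphi\|+\|h_2\varphi\|\bigr)\qquad(\varphi\in D^\infty(T)),$$
with $K$ depending only on $q$. This property is preserved by sums, and by left multiplication by operators whose norms are bounded in terms of $q$. The identity
$$\gamma(v-v^{-1})=(\alpha v+\beta)h_1-(v-v^{-1})h_2$$
shows that $1-v^2=-v(v-v^{-1})$ is controlled. So is $(1-v^2)t=-vh_1$. Next, the identities
$$\begin{aligned}(1-q^4)\,zt&=z\cdot(1-v^2)t-q^4zt\cdot(1-v^2),\\ zvt&=v\,\frac{1+t}{1+q^{-2}t}\cdot zt,\\ \gamma z&=\alpha\,zvt+\beta\,zt-z\cdot h_2\end{aligned}$$
show in turn that $zt$, $zvt$ and $z$ are controlled. Hence $1=z+zt$ is controlled.

Since $h_1,h_2$ are linear combinations of $g_1,g_2$, identity (10) now gives $\langle L_{c_0}\varphi,\varphi\rangle\ge\varepsilon\|\varphi\|^2$, with $\varepsilon>0$ depending only on $q$. Decreasing $\varepsilon$ so that $\varepsilon\le c_0$ covers $\ker X$ as well. ∎
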